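\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsthm,mathtools}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathcal{S}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Trace and Observability Inequalities without Clusters]{Trace and Observability Inequalities on the Torus without Cluster Decompositions}
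\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Burq, Germain, Sorella and Zhu on the measures $\mu$ for which
\[
\int |u|^2\dd\mu\lesssim\int|u|^2\dd x \qquad\text{or}\qquad \int|u|^2\dd\mu\gtrsim\int|u|^2\dd x
\]
for all Laplace eigenfunctions $u$ on $\T^d$. We cover their three sufficient conditions (polynomial Fourier decay, critical Fourier decay, Sobolev regularity) and their two necessary conditions.

The cluster structure of lattice points and the induction on the dimension are both removed. In their place we use the fact that the center of a sphere through given points solves a linear system. By Cramer's rule, a loss in the eigenvalue becomes a loss in the diameter of the spectrum, which leads to the trace inequality. Since decreasing affine spaces stabilize, there is a maximal pattern of frequencies carrying mass, which leads to observability.
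\end{abstract}

\maketitle

\section{Introduction}

\subsection{Trace and observability inequalities}

Let $d\ge2$ and $\T^d=\R^d/\Z^d$. Given $\lambda\ge0$ with $\lambda^2\in\NN=\{0,1,\dots\}$, put $\Sp_\lambda=\{k\in\Z^d:|k|=\lambda\}$, and let $E_\lambda$ be the span of the characters $e_k(x)=e^{2\pi ik\cdot x}$, $k\in\Sp_\lambda$. An \emph{eigenfunction} is an element of some $E_\lambda$. A Borel probability measure $\mu\in\mathcal P(\T^d)$ satisfies the \emph{trace inequality}, resp.\ the \emph{observability inequality}, if
\begin{equation}\label{eq:def}
\int_{\T^d}|u|^2\dd\mu\le\mathfrak C\|u\|_{L^2}^2,
\qquad\text{resp.}\qquad
\|u\|_{L^2}^2\le\mathfrak c\int_{\T^d}|u|^2\dd\mu,
\end{equation}
with one finite constant for all eigenfunctions. The \emph{semiclassical observability inequality} is the second estimate restricted to sufficiently large $\lambda$.

Burq, Germain, Sorella and Zhu state five main results on these inequalities \cite[Theorems 1.1--1.5]{BGSZ}. Our purpose is to simplify their proof, above all for the sufficient conditions, which form the core of that paper.

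\subsection{State of the art}

The closest earlier results are the following.
\begin{itemize}
\item For $d=2$, Zygmund \cite{Z72,Z74} obtained both inequalities for $L^2$ densities.
\smallskip
\item Connes \cite{Connes} proved observability from open sets for all $d$. Extending an observation of Jarn\'ik \cite{Jarnik}, he split $\Sp_\lambda$ into distant clusters, each contained in a hyperplane.
\smallskip
\item For $d=2,3$, Bourgain and Rudnick \cite{BR} proved the trace and semiclassical observability inequalities on curved analytic hypersurfaces.
\smallskip
\item In \cite{BGSZ}, the sufficient conditions are obtained by decomposing into clusters on spheres of each dimension, and by induction on the affine dimension of the spectrum.
\smallskip
\item Burq and Zhu \cite{BZ} showed that observability holds for a nonzero weight $|\chi|^2$ as soon as $\chi$ is a limit of trigonometric polynomials in a trace norm. Their theorem includes Schr\"odinger propagators with potentials. Its proof again uses clusters and induction on the dimension.
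\end{itemize}
We know of no earlier proof of the sufficient conditions below, for general $d$, that avoids this induction.

\subsection{Broader context}

The trace inequality has recently been proved for the paraboloid in $\T^4$ by Demeter \cite{Demeter}, and for smooth hypersurfaces of non-vanishing curvature in all dimensions by Gao, Zhang and Zhang \cite{GZZ}. These works exploit the geometry of the hypersurface and concern the upper bound only.

In another direction, observability asks for the uniform invertibility of a family of almost banded matrices. Testing such a property on local limits of translates is the idea behind the theory of limit operators, see Lindner and Seidel \cite{LS}. Section~\ref{sec:criterion} is in that spirit, although it uses no result from that theory.

\subsection{Necessary conditions}

\begin{theorem}[Necessary condition for the trace inequality]\label{thm:nec-trace}
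Let $d\ge2$ and let $\mu\in\mathcal P(\T^d)$ satisfy the trace inequality. Then $\mu(B_r(x_0))\lesssim r^{d-2}$ for $x_0\in\T^d$ and $0<r<1$. In particular, $\supp\mu$ has Hausdorff dimension at least $d-2$.
\end{theorem}

\begin{theorem}[Necessary condition for the observability inequality]\label{thm:nec-obs}
Let $d\ge2$ and let $\mu\in\mathcal P(\T^d)$ satisfy the observability inequality. Then, for $0<r<1$, it takes $\gtrsim r^{2-d}$ balls of radius $r$ to cover $\supp\mu$. In particular, the lower Minkowski dimension of $\supp\mu$ is at least $d-2$.
\end{theorem}

Both are proved in Section~\ref{sec:necessary}. The second is slightly stronger than the result of \cite{BGSZ}, which bounds the upper Minkowski dimension.

\subsection{Sufficient conditions}

\subsubsection{Fourier decay}

The next two theorems are proved in Section~\ref{sec:fourier}.

\begin{theorem}\label{thm:decay}
Let $\mu\in\mathcal P(\T^d)$ satisfy $|\widehat\mu_k|\lesssim|k|^{2-d-\epsilon}$ for some $\epsilon>0$.
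\begin{itemize}
\item If $d\ge3$, then $\mu$ satisfies the trace and observability inequalities.
\item If $d=2$, then $\mu$ satisfies the trace and semiclassical observability inequalities. It satisfies the observability inequality if and only if no nonzero eigenfunction vanishes on $\supp\mu$.
\end{itemize}
\end{theorem}

The distinction made for $d=2$ is absent from the wording of \cite[Theorem 1.3]{BGSZ}, but semiclassical observability is what is proved there \cite[Theorem 4.1]{BGSZ}. The distinction is necessary, see Remark~\ref{rem:two}.

\begin{theorem}\label{thm:dyadic}
Let $d\ge5$. Then $\mu\in\mathcal P(\T^d)$ satisfies the trace and observability inequalities whenever
\[
\sum_{j\ge0}2^{j(d-2)}\sup_{2^j\le|k|\le2^{j+1}}|\widehat\mu_k|<\infty.
\]
\end{theorem}

\subsubsection{Sobolev regularity}

The last theorem is proved in Section~\ref{sec:sobolev}.

\begin{theorem}\label{thm:sobolev}
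Let $d\ge2$ and $q=\frac{d+1}2$, or let $d=2$ and $q=1$. Let $\mu\in\mathcal P(\T^d)$ have a density $f\in W^{\epsilon,q}(\T^d)$ with $\epsilon>0$. Then $\mu$ satisfies the trace and observability inequalities. Moreover, for all eigenfunctions,
\begin{equation}\label{eq:uniform}
\int_{\T^d}|u|^2f\dd x\lesssim_{d,\epsilon}\|f\|_{W^{\epsilon,q}}\|u\|_{L^2}^2.
\end{equation}
\end{theorem}

\subsection{Notations}

\begin{itemize}
\item $A\lesssim B$ means $A\le CB$. The constant may depend on $d$, on $\mu$ and on fixed exponents, but not on $\lambda$, on the eigenfunction or on a scale. Subscripts, when present, list the parameters on which it depends besides $d$.
\item $B_r(x)$ is a closed ball, $L^p$ norms refer to the Lebesgue measure on $\T^d$, and $\widehat\nu_k=\int e_{-k}\dd\nu$. A function $g$ is identified with the measure $g\dd x$.
\item $N_d(\lambda)=\#\Sp_\lambda$ and $M_d(R)=\sup_{\lambda}\sup_{z\in\R^d}\#(\Sp_\lambda\cap B_R(z))$.
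\end{itemize}

\section{Perspectives}

\subsection{What is quoted}

Besides textbook facts, we use two results.
\begin{itemize}
\item The divisor bound \cite[Theorem 338]{HW}: for all $\delta>0$,
\begin{equation}\label{eq:divisor}
N_2(\lambda)\lesssim_\delta(1+\lambda)^\delta.
\end{equation}
\item For Theorem~\ref{thm:sobolev} only, the eigenfunction bound of Bourgain and Demeter (\cite[Theorem 2.2]{BD}, applied to $\lambda^{-1}\Sp_\lambda$): for $p=\frac{2(d+1)}{d-1}$ and all $\delta>0$,
\begin{equation}\label{eq:BD}
\|u\|_{L^p}\lesssim_\delta(1+\lambda)^\delta\|u\|_{L^2},\qquad u\in E_\lambda.
\end{equation}
For $d=2$, this holds even with $p=\infty$, by \eqref{eq:divisor} and the Cauchy--Schwarz inequality.
\end{itemize}
Both are also inputs of \cite{BGSZ}. The work, there as here, is to remove the loss in $\lambda$ and to obtain a lower bound. The second input cannot be dispensed with, since it follows from \eqref{eq:uniform}, see Remark~\ref{rem:converse}.

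\subsection{What is simplified}

The argument of \cite{BGSZ} requires Connes's lemma for embedded spheres, the cap estimates of \cite[Appendix A]{BR}, and decoupling on the lower-dimensional spheres met during the induction. For each hypothesis on $\mu$, the loss at each step has to be weighed against the separation of the clusters.

None of this is needed here. The trace inequality becomes a single dyadic sum. The tail of that sum shows that $\mu$ is a limit of trigonometric polynomials in the trace norm. One argument (Proposition~\ref{prop:criterion}), common to the three hypotheses and free of lattice point estimates, then gives observability. It proceeds by contradiction and provides no explicit value of $\mathfrak c$.

\section{Preliminaries}

\subsection{Gram matrices}

For a finite real measure $\nu$ and a finite set $F\subset\Z^d$, consider the Hermitian matrix $G_F(\nu)=(\widehat\nu_{k-\ell})_{k,\ell\in F}$. It is unchanged when $F$ is translated, and
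\begin{equation}\label{eq:gram}
\langle G_F(\nu)a,a\rangle=\int_{\T^d}\Bigl|\sum_{k\in F}a_ke_k\Bigr|^2\dd\nu .
\end{equation}
We abbreviate $G_{\Sp_\lambda}$ to $G_\lambda$ and set
\[
\|\nu\|_*=\sup_\lambda\|G_\lambda(\nu)\|=\sup\Bigl\{\Bigl|\int_{\T^d}|u|^2\dd\nu\Bigr|:u\text{ an eigenfunction},\ \|u\|_{L^2}=1\Bigr\}.
\]

\subsection{Some results on lattice points on spheres}

For $0\in F\subset\Z^d$, the centers of the spheres containing $F$ form the affine space
\begin{equation}\label{eq:centers}
C(F)=\{c\in\R^d:|h-c|=|c|\ \ \forall h\in F\}=\{c\in\R^d:2h\cdot c=|h|^2\ \ \forall h\in F\}.
\end{equation}
If $k+F\subset\Sp_\lambda$, then $-k\in C(F)$, so $C(F)$ is not empty.

The next lemma chooses a center of small height. Replacing an equation by one whose coefficients are bounded in terms of its solutions is a familiar device, see Heath-Brown \cite{HB}. For circles it is used in \cite[Section 2.1]{Demeter}, following \cite{HZ}, to obtain counts like \eqref{eq:cap}. We shall apply it to $L^p$ norms as well.

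\begin{lemma}[Moving a cap to a small sphere]\label{lem:rescale}
Let $S\subset\Sp_\lambda$ be nonempty with $\diam S\le R$, where $R\ge1$. There are $D\in\Z\setminus\{0\}$, $b\in\Z^d$ and $\rho\lesssim_d R^{d+1}$ such that $DS-b\subset\Sp_\rho$.
\end{lemma}

\begin{proof}
Take $k_0\in S$ and $F=S-k_0$. The linear system in \eqref{eq:centers} is consistent. Its coefficients are integers of size $O(R)$ and its right-hand sides are integers of size $O(R^2)$. Let $D$ be a nonzero minor of maximal order of its matrix ($D=1$ if $F=\{0\}$), and set the unknowns outside this minor equal to zero. Cramer's rule gives a solution $c$ of the selected equations, hence of all of them, with $Dc\in\Z^d$ and $|Dc|\lesssim_d R^{d+1}$. Then $|Dh-Dc|=|Dc|$ for $h\in F$, so $b=Dk_0+Dc$ and $\rho=|Dc|$ will do.
\end{proof}

With \eqref{eq:divisor}, the lemma gives $M_2(R)\lesssim_\delta R^\delta$. Fixing all coordinates but two, we deduce
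\begin{equation}\label{eq:cap}
M_d(R)\lesssim_\delta R^{d-2+\delta},\qquad d\ge2,\ R\ge1,\ \delta>0.
\end{equation}

For Theorem~\ref{thm:dyadic}, and only there, we need to take $\delta=0$. The proof is the classical combination of the circle method with Weyl differencing, in the lattice formulation used for instance by G\"otze \cite{Gotze}.

\begin{lemma}[Caps in high dimension]\label{lem:cap5}
If $d\ge5$ and $R\ge1$, then $M_d(R)\lesssim_d R^{d-2}$.
\end{lemma}

\begin{proof}
Fix $\psi\in C_c^\infty((-2,2))$ with $\psi\ge\mathbf 1_{[-1,1]}$, and let $W_y(t)=\sum_{n\in\Z}\psi(\frac{n-y}R)e^{2\pi itn^2}$. Then
\begin{equation}\label{eq:circle}
\#(\Sp_\lambda\cap B_R(z))\le\int_0^1e^{-2\pi it\lambda^2}\prod_{j=1}^dW_{z_j}(t)\dd t.
\end{equation}
Expand $|W_y|^2$ as a sum over pairs $(n+h,n)$ and apply Poisson summation in $n$. Uniformly in $y$,
\begin{equation}\label{eq:weyl}
|W_y(t)|^2\lesssim R\sum_{|h|\le4R}\ \sum_{m\in\Z}\bigl(1+R|2th-m|\bigr)^{-2}.
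\end{equation}
The points $(h/R,R(2th-m))$, $(h,m)\in\Z^2$, form a lattice of covolume one. Let $s=s(t)$ be the length of its shortest nonzero vector. Clearly $s\ge1/R$, and $s\le2$ by Minkowski's theorem. The lattice lies on parallel lines $1/s$ apart, with spacing $s$ on each, so a unit square contains $O(1/s)$ of its points. Tiling $[-4,4]\times\R$ by unit squares, we get $|W_y(t)|^2\lesssim R/s(t)$ from \eqref{eq:weyl}.

If $s(t)<\sigma\le1$, then $\dist(2th,\Z)<\sigma/R$ for some integer $1\le h<\sigma R$. Hence $\{t\in[0,1]:s(t)<\sigma\}$ has measure at most $2\sigma^2$. Since $d>4$, the right-hand side of \eqref{eq:circle} is
\[
\lesssim R^{d/2}\int_0^1s(t)^{-d/2}\dd t\lesssim R^{d/2}\sum_{1\le2^j\le R}2^{j(d/2-2)}\lesssim R^{d-2}.\qedhere
\]
\end{proof}

\subsection{A result on Fourier transforms of measures}

The following standard fact is obtained in \cite{BGSZ} by comparing Fourier and Hausdorff dimensions. We include a direct proof.

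\begin{lemma}\label{lem:zero}
Let $\mu\in\mathcal P(\T^d)$ satisfy $|\widehat\mu_k|\lesssim|k|^{-\alpha}$ with $\alpha>\frac{d-1}2$. Then no nonzero trigonometric polynomial vanishes on $\supp\mu$.
\end{lemma}

\begin{proof}
We may assume $\alpha<d/2$. Let $\mu_r$ be the convolution of $\mu$ with a standard nonnegative mollifier supported in $B_r(0)$. By Parseval's identity, $\|\mu_r\|_{L^2}^2\lesssim r^{2\alpha-d}=o(1/r)$. If $Z$ is a compact piece of a smooth hypersurface, its $r$-neighborhood $Z_r$ has volume $O(r)$, so
\[
\mu(Z)\le\int_{Z_r}\mu_r\dd x\lesssim r^{1/2}\|\mu_r\|_{L^2}\longrightarrow0\qquad(r\to0).
\]
Thus $\supp\mu$ is not contained in a hypersurface near any of its points. By the implicit function theorem, if a smooth real function vanishes on $\supp\mu$, so do its first derivatives, and hence all its derivatives. Apply this to the real and imaginary parts of a trigonometric polynomial, which are analytic.
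\end{proof}

\section{Necessary conditions for the trace and observability inequalities}\label{sec:necessary}

For $L\ge1$, the ball $B_L(0)$ contains $\gtrsim L^d$ lattice points, which lie on at most $L^2+1$ spheres $\Sp_\lambda$. Therefore
\begin{equation}\label{eq:pigeon}
\text{for every $L>0$ there is $\lambda\le L$ with $N_d(\lambda)\gtrsim_d L^{d-2}$}
\end{equation}
(take $\lambda=0$ if $L<1$). The first proof is that of \cite{BGSZ}, recalled for completeness.

\begin{proof}[Proof of Theorem~\ref{thm:nec-trace}]
Apply \eqref{eq:pigeon} with $L=1/(6r)$, and let $N=N_d(\lambda)$. The eigenfunction $u(x)=\sum_{k\in\Sp_\lambda}e_k(x-x_0)$ has $\|u\|_{L^2}^2=N$ and $\operatorname{Re}u\ge N/2$ on $B_r(x_0)$. So $\mu(B_r(x_0))\le4\mathfrak C/N\lesssim r^{d-2}$. The mass distribution principle gives the bound on the dimension.
\end{proof}

The second proof counts linear conditions, as in \cite{BGSZ}. By summing over an orthonormal basis we can impose a single condition per ball, and no local Fourier expansion is needed.

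\begin{proof}[Proof of Theorem~\ref{thm:nec-obs}]
Let $B_r(x_1),\dots,B_r(x_K)$ cover $\supp\mu$. Apply \eqref{eq:pigeon} with $L$ defined by $\mathfrak c(2\pi Lr)^2=\frac12$, and let $N=N_d(\lambda)$. The elements of $E_\lambda$ vanishing at $x_1,\dots,x_K$ form a space of dimension at least $N-K$. Let $(v_i)$ be an orthonormal basis of it. For $x\in B_r(x_j)$, Bessel's inequality gives
\[
\sum_i|v_i(x)|^2=\sum_i|v_i(x)-v_i(x_j)|^2\le\sum_{k\in\Sp_\lambda}|e_k(x)-e_k(x_j)|^2\le N(2\pi Lr)^2.
\]
Integrating against $\mu$ and applying \eqref{eq:def} to each $v_i$, we find $N-K\le N/2$. Hence $K\ge N/2\gtrsim r^{2-d}$.
\end{proof}

\section{A criterion for the observability inequality}\label{sec:criterion}

\begin{definition}
A measure $\mu\in\mathcal P(\T^d)$ is \emph{approximable} if for every $\eta>0$ there is a real trigonometric polynomial $g$ with $\|\mu-g\|_*\le\eta$.
\end{definition}

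This notion is suggested in \cite[Section 2.1]{BGSZ}, and the principle that such an approximation leads to observability is due to Burq and Zhu \cite{BZ}. Our contribution is the proof below, which also applies to singular measures.

\begin{proposition}\label{prop:criterion}
Let $\mu$ be approximable.
\begin{enumerate}
\item[(i)] Suppose that the least eigenvalue $\theta_n$ of $G_{\lambda_n}(\mu)$ tends to $0$ for some sequence $(\lambda_n)$. Then there is a nonzero trigonometric polynomial $P$ vanishing on $\supp\mu$ such that $\Sp_{\lambda_n}$ contains a translate of $\supp\widehat P$ for infinitely many $n$.
\item[(ii)] The trace inequality holds. The observability inequality holds if and only if no nonzero eigenfunction vanishes on $\supp\mu$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $a_n\in\ell^2(\Sp_{\lambda_n})$ be a unit eigenvector for $\theta_n$. For a finite set $F$ with $0\in F\subset\Z^d$, put
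\[
T_n(F)=\{k\in\Z^d:k+F\subset\Sp_{\lambda_n}\},\qquad m(F)=\limsup_{n\to\infty}\|a_n\|_{\ell^2(T_n(F))}.
\]

\noindent\textbf{A maximal pattern:}
Among the sets with $m(F)>0$, one is maximal for inclusion. Otherwise, since $m(\{0\})=1$, there would be an infinite chain $F_1\subsetneq F_2\subsetneq\cdots$ of such sets. The nonempty affine spaces $C(F_j)$ of \eqref{eq:centers} decrease, so they stabilize and share a point $c$. All the $F_j$ would then lie in the finite set $\{h\in\Z^d:|h-c|=|c|\}$, which is absurd.

Fix a maximal $F$, and let $\sigma\ge0$ be the least eigenvalue of $G_F(\mu)$. It suffices to show that $\sigma=0$. Indeed, by \eqref{eq:gram}, a null vector gives $P\ne0$ with $\supp\widehat P\subset F$ and $\int|P|^2\dd\mu=0$, while $m(F)>0$ forces $T_n(F)\neq\emptyset$ for infinitely many $n$.

\smallskip
\noindent\textbf{Its copies are isolated:}
Suppose that $\sigma>0$. Take $0<\eta<\sigma$ and a real trigonometric polynomial $g$ with $\|\mu-g\|_*\le\eta$. Then $b_n=G_{\lambda_n}(g)a_n$ has norm at most $\theta_n+\eta$. Also $G_F(g)\ge\sigma-\eta$, because $G_F(\mu-g)$ is a principal submatrix of some $G_\lambda(\mu-g)$. Let
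\[
H=(F-\supp\widehat g)\setminus F,\qquad T_n'=T_n(F)\setminus\bigcup_{h\in H}T_n(F\cup\{h\}).
\]
The set $H$ is finite and $m(F\cup\{h\})=0$ for $h\in H$ by maximality. Hence
\[
\limsup_{n\to\infty}\|a_n\|_{\ell^2(T_n')}=m(F).
\]
If $k\in T_n'$, then $\Sp_{\lambda_n}$ contains $k+F$ and misses $k+H$, so that
\[
b_n(k+h)=\sum_{h'\in F}\widehat g_{h-h'}\,a_n(k+h'),\qquad h\in F.
\]
As $G_F(g)\ge\sigma-\eta$ and $0\in F$, it follows that $(\sigma-\eta)^2|a_n(k)|^2\le\sum_{h\in F}|b_n(k+h)|^2$. Summing over $k\in T_n'$ gives
\[
(\sigma-\eta)\|a_n\|_{\ell^2(T_n')}\le\sqrt{\#F}\,\|b_n\|_{\ell^2}\le\sqrt{\#F}\,(\theta_n+\eta).
\]
Letting $n\to\infty$, we obtain $(\sigma-\eta)m(F)\le\eta\sqrt{\#F}$. Since $F$ does not depend on $\eta$, this is false for small $\eta$. This proves (i).

\smallskip
\noindent\textbf{Proof of (ii):}
With $g$ chosen for $\eta=1$, we have $\|\mu\|_*\le1+\|g\|_{L^\infty}$, which is the trace inequality. If observability fails, then (i) applies to some sequence $(\lambda_n)$, possibly constant. For a suitable $k$, the product $e_kP$ is then a nonzero eigenfunction vanishing on $\supp\mu$. The converse is obvious.
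\end{proof}

\section{Pointwise Fourier decay}\label{sec:fourier}

\begin{proof}[Proof of Theorems~\ref{thm:decay} and~\ref{thm:dyadic}]
Let $g_J=\sum_{|k|<2^J}\widehat\mu_ke_k$. The norm of a Hermitian matrix is at most its largest absolute row sum (Schur's test, used in this context in \cite{BR}). Thus
\[
\|\mu-g_J\|_*\le\sum_{j\ge J}M_d(2^{j+1})\sup_{2^j\le|k|\le2^{j+1}}|\widehat\mu_k|.
\]
This is the tail of a convergent series: use \eqref{eq:cap} with $\delta=\epsilon/2$ for Theorem~\ref{thm:decay}, and Lemma~\ref{lem:cap5} for Theorem~\ref{thm:dyadic}. So $\mu$ is approximable and Proposition~\ref{prop:criterion}(ii) applies. For $d\ge3$ we conclude by Lemma~\ref{lem:zero}, with $\alpha=d-2+\epsilon$ and $\alpha=d-2$ respectively.

It remains to prove semiclassical observability for $d=2$. If it fails, Proposition~\ref{prop:criterion}(i) applies with $\lambda_n\to\infty$. Three distinct points of a circle determine its radius, so $P$ has at most two frequencies. As $P$ has a zero, it has exactly two, say $k\ne\ell$. Then $e_{k-\ell}$ is constant on $\supp\mu$, and, as in \cite[Lemma 3.7]{BGSZ}, $|\widehat\mu_{n(k-\ell)}|=1$ for all $n$. This contradicts the decay of $\widehat\mu$.
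\end{proof}

\begin{remark}\label{rem:two}
As noted in \cite[Remark 4.2]{BGSZ}, Fourier decay does not give full observability when $d=2$. For instance, the eigenfunction $\cos2\pi x_1+2\cos2\pi x_2$ vanishes on the graph of a smooth, periodic, nonconstant function of $x_1$. This graph contains an arc of nonzero curvature, and a smooth probability density compactly supported in that arc satisfies $|\widehat\mu_k|\lesssim|k|^{-1/2}$.
\end{remark}

\section{Sobolev regularity}\label{sec:sobolev}

Let $q$ be as in Theorem~\ref{thm:sobolev} and define $p$ by $\frac2p+\frac1q=1$. Then $p=\frac{2(d+1)}{d-1}$, or $d=2$ and $p=\infty$, so \eqref{eq:BD} holds. We use the decomposition into frequency cubes familiar from the periodic Schr\"odinger equation \cite{Bourgain}, with Lemma~\ref{lem:rescale} in the role of Galilean invariance.

\begin{lemma}\label{lem:band}
If $g$ is a real trigonometric polynomial with $\supp\widehat g\subset B_R(0)$ and $R\ge1$, then $\|g\|_*\lesssim_\delta R^\delta\|g\|_{L^q}$ for all $\delta>0$.
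\end{lemma}

\begin{proof}
Let $u\in E_\lambda$. Partition $\R^d$ into a grid of cubes $Q$ of side $R$, and let $u_Q$ be the part of $u$ with frequencies in $Q$. By Lemma~\ref{lem:rescale}, some function $e_{-b}(x)u_Q(Dx)$ belongs to $E_\rho$ with $\rho\lesssim_d R^{d+1}$. It has the same $L^2$ and $L^p$ norms as $u_Q$, since $x\mapsto Dx$ preserves the Lebesgue measure on $\T^d$. So \eqref{eq:BD} gives $\|u_Q\|_{L^p}^2\lesssim_\delta R^\delta\|u_Q\|_{L^2}^2$.

Next, $\int u_Q\overline{u_{Q'}}g\dd x=0$ unless $\dist(Q,Q')\le R$, which leaves $O_d(1)$ cubes $Q'$ for each $Q$. By H\"older's inequality,
\[
\Bigl|\int_{\T^d}|u|^2g\dd x\Bigr|\lesssim_d\|g\|_{L^q}\sum_Q\|u_Q\|_{L^p}^2\lesssim_\delta R^\delta\|g\|_{L^q}\|u\|_{L^2}^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sobolev}]
We may assume $\epsilon<1$, so that $\|f(\cdot-y)-f\|_{L^q}\lesssim_\epsilon|y|^\epsilon\|f\|_{W^{\epsilon,q}}$. Fix a real Schwartz function $\phi$ on $\R^d$ with $\widehat\phi$ supported in $B_1(0)$ and equal to $1$ on $B_{1/2}(0)$. Then
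\begin{equation}\label{eq:LP}
f_j(x)=\int_{\R^d}f(x-2^{-j}y)\phi(y)\dd y
\end{equation}
is a real trigonometric polynomial with frequencies in $B_{2^j}(0)$, and $\|f-f_j\|_{L^q}\lesssim_\epsilon2^{-j\epsilon}\|f\|_{W^{\epsilon,q}}$. The series $f-f_J=\sum_{j\ge J}(f_{j+1}-f_j)$ converges in $L^1$, so it may be integrated termwise against $|u|^2$ for each eigenfunction $u$. Lemma~\ref{lem:band} with $\delta=\epsilon/2$ gives
\[
\|f-f_J\|_*\le\sum_{j\ge J}\|f_{j+1}-f_j\|_*\lesssim_\epsilon2^{-J\epsilon/2}\|f\|_{W^{\epsilon,q}}.
\]
Taking $J=0$ and using $\|f_0\|_{L^\infty}\lesssim_d\|f\|_{L^1}$, we get \eqref{eq:uniform}. Letting $J\to\infty$, we see that $\mu$ is approximable. Finally, $\supp\mu$ has positive Lebesgue measure, so no nonzero trigonometric polynomial vanishes on it. Proposition~\ref{prop:criterion}(ii) gives observability.
\end{proof}

\begin{remark}\label{rem:converse}
Conversely, \eqref{eq:uniform} for all $\epsilon\in(0,1)$ implies \eqref{eq:BD}. Let $u\in E_\lambda$ with $\lambda\ge1$, let $w\in L^q$ be real, and define $w_j$ as in \eqref{eq:LP} with $4\lambda\le2^j<8\lambda$. Taking absolute values does not increase the Gagliardo norm, so \eqref{eq:uniform} and Bernstein's inequality give
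\[
\int_{\T^d}|u|^2w\dd x=\int_{\T^d}|u|^2w_j\dd x\le\int_{\T^d}|u|^2|w_j|\dd x\lesssim_\epsilon\lambda^\epsilon\|w\|_{L^q}\|u\|_{L^2}^2.
\]
By duality, $\|u\|_{L^p}^2\lesssim_\epsilon\lambda^\epsilon\|u\|_{L^2}^2$.
\end{remark}

\end{document}
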